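\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\gev}{\mathfrak g_{\bar 0}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\hc}{\operatorname{hc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
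\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}
\title[Centers of modular Lie superalgebras]{Centers of modular Lie superalgebras via Levi projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a basic classical Lie superalgebra in odd good characteristic $p$. We prove the super analogue of Veldkamp's theorem: the center of $U(\g)$ is the tensor product of the $p$-center and the Harish-Chandra center over their intersection. The Harish-Chandra center is identified with an algebra of periodic supersymmetric polynomials, and the blocks of all reduced enveloping superalgebras are classified. For $\gl_{m|n}$, the center is generated by the $p$-center and the quantum Berezinian. Over $\C$, we show that every finite $W$-superalgebra of $\g$ has the same center as $U(\g)$.
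\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

In characteristic $p$, the enveloping algebra of a reductive Lie algebra has two natural central subalgebras. The \emph{$p$-center} is generated by the elements $x^p-x^{[p]}$, and the \emph{Harish-Chandra center} consists of the invariants of the algebraic group. Veldkamp \cite{Ve} proved for large $p$ that together they generate the center, and his restrictions on $p$ were later relaxed in \cite{KW, MR, BGo}. The theorem is a starting point of modular representation theory. For example, Brown and Gordon \cite{BGo} used it to find the blocks of all reduced enveloping algebras.

For a basic classical Lie superalgebra over $\C$, the center was determined by Kac, Sergeev and Gorelik \cite{Ka, Se, Gor}. It is the algebra of Weyl group invariant polynomials $f$ that are constant on the line $\nu+\C\alpha$ whenever $\alpha$ is an isotropic root orthogonal to $\nu$. Such polynomials are called \emph{supersymmetric}.

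The modular representations of these superalgebras were studied systematically by Wang and Zhao \cite{WZ, Zh1}, but the center has been only partly understood. The superalgebra $\osp_{1|2n}$, which has no isotropic roots, was treated in \cite{WZS}. In general, Shu, Zheng and Ren \cite{SZR} determined the field of fractions of the center. Supersymmetric polynomials in characteristic $p$ were studied in \cite{GMZ}, and the modular shifted super Yangians of $\gl_{1|1}$ recently in \cite{CHW}. To our knowledge, two basic questions have remained open in the presence of isotropic roots. Do the $p$-center and the Harish-Chandra center generate the center itself? And what is the Harish-Chandra center?

In this article we answer both questions. Let $Z$ be the center of $U(\g)$, let $Z_p$ be the $p$-center, and let $G$ be a reductive group with Lie algebra $\gev$. Our main result, Theorem~\ref{main}, states that
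\[
Z\cong Z_p\otimes_{Z_p^G}Z^G,
\]
and that $Z^G$ is isomorphic to the algebra of Weyl group invariant polynomials $f$ satisfying
\[
f(\nu+\alpha)=f(\nu)\qquad\text{whenever $\alpha$ is an isotropic root and $(\nu,\alpha)=0$.}
\]
Thus $f$ is periodic along the line through $\nu$ in the direction $\alpha$, which in characteristic $p$ is weaker than being constant. The result holds for all odd $p$ in the general linear and orthosymplectic cases, and for $p>3$ in the exceptional cases. It yields the blocks of $U_\chi(\g)$ for an arbitrary $p$-character $\chi$ (Theorem~\ref{blocks}) and explicit generators of $Z$ for $\gl_{m|n}$ (Theorem~\ref{ber}).

Our approach has two features with analogues in Peng's realization of finite $W$-superalgebras of type A \cite{Pe}, which extends the work of Brundan and Kleshchev \cite{BK}. One is to allow an arbitrary $01$-sequence, so that the Borel subalgebra can be adapted to the Levi subalgebra at hand. The other is to study invariant elements through their projections to a Levi subalgebra, as is done there with the baby comultiplications. We show that, over a suitable open set of $p$-characters, such a projection comes from an isomorphism with a matrix algebra over the enveloping algebra of the Levi subalgebra. The projection to the Cartan subalgebra then attaches a rational central element to each invariant polynomial. Its possible poles are indexed by the roots, and each of them is examined in a Levi subalgebra of rank one.

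Two further ingredients have earlier sources. The irreducibility of parabolically induced modules goes back to Kac and Weisfeiler; see \cite{FP}, and \cite{WZ, Zh1} for super versions that use odd reflections. Recovering the center from a subset whose complement has codimension two is the strategy of Mirkovi\'c and Rumynin \cite{MR} for Lie algebras.

Extension across codimension two also determines the centers of finite $W$-superalgebras over $\C$. In type A they were found by Brundan and Goodwin \cite{BG} for principal nilpotent elements, and recently by Lu and Peng \cite{LP} for all even nilpotent elements. Theorem~\ref{Wcenter} treats the orthosymplectic and exceptional types as well.

The article is organized as follows. In \S\ref{pre} we fix notation and recall the geometry of the $p$-center. Levi projections are studied in \S\ref{levi}, and the rank one calculations are made in \S\ref{rankone}. In \S\ref{generic} we compute the center generically. The main theorem is proved in \S\ref{mainsec}. Blocks, generators for $\gl_{m|n}$ and finite $W$-superalgebras occupy \S\ref{blocksec}, \S\ref{glsec} and \S\ref{Wsec}.

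Except in \S\ref{Wsec}, the ground field $\kk$ is algebraically closed of characteristic $p>2$. The center of a superalgebra means its supercenter. Modules are supermodules, and their isomorphisms are allowed to be odd.

\section{Basic classical Lie superalgebras and their $p$-centers}\label{pre}

\subsection{Roots}
Let $\g$ be one of
\[
\gl_{m|n},\qquad \mathfrak{sl}_{m|n}\ \ (p\nmid m-n),\qquad \osp_{m|2n},\qquad D(2,1;a),\ F(4),\ G(3)\ \ (p>3).
\]
We only use the following properties; see \cite[\S2]{WZ} for these superalgebras.
\begin{enumerate}
\item[(F1)] $\gev$ is the Lie algebra of a connected reductive group $G$, which acts on $\g$ by automorphisms integrating the adjoint action. The derived group of $G$ is simply connected, $p$ is good for $G$, and $\g$ has a non-degenerate even supersymmetric invariant form.
\item[(F2)] For a maximal torus $T$ of $G$, with Lie algebra $\ft$, we have $\g=\ft\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha$. Here $\Phi=-\Phi$ is a set of non-trivial characters of $T$, and $\dim\g_\alpha=1$.
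\end{enumerate}
We also write $\alpha$ for its differential. Let $h_\alpha\in\ft$ be dual to $\alpha$ under the form, so that $[\g_\alpha,\g_{-\alpha}]=\kk h_\alpha$, and put $H_\alpha=\{\nu\in\ft^*\mid \nu(h_\alpha)=0\}$.
\begin{enumerate}
\item[(F3)] The roots proportional to a given root form a set of one of three kinds:
\begin{itemize}
\item $\{\pm\alpha\}$ with $\alpha$ even, and the root spaces generate $\mathfrak{sl}_2$;
\item $\{\pm\alpha,\pm\alpha/2\}$ with $\alpha$ even, and the root spaces generate $\osp_{1|2}$;
\item $\{\pm\alpha\}$ with $\alpha$ odd and $\alpha(h_\alpha)=0$, in which case $\alpha$ is called \emph{isotropic}.
\end{itemize}
\item[(F4)] Each $H_\alpha$ is a hyperplane, and $H_\alpha=H_\beta$ only if the characters $\alpha,\beta$ are proportional.
\end{enumerate}
The last two properties are read off from the lists of roots. Let $N$ be the normalizer of $T$, and let $W=N/T$ be the Weyl group.

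\begin{definition}\label{defI}
The algebra $I$ of \emph{periodic supersymmetric polynomials} consists of those $f\in S(\ft)^W$ such that, for every isotropic root $\alpha$,
\begin{equation}\label{period}
f(\nu+\alpha)=f(\nu)\qquad\text{for all }\nu\in H_\alpha.
\end{equation}
\end{definition}

\subsection{The $p$-center}
Write $U=U(\g)$, and let $Z$ be its center. The elements $x^p-x^{[p]}$ with $x\in\gev$ generate a polynomial subalgebra $Z_p\subseteq Z$, over which $U$ is free of finite rank. The variety $X=\Spec Z_p$ is the Frobenius twist of $\gev^*$, and $G$ acts on it through the coadjoint action of the Frobenius twist $G^{(1)}$. As usual, we identify the points of $X$ with $p$-characters $\chi\in\gev^*$. The fiber of $U$ at $\chi$ is the reduced enveloping superalgebra $U_\chi(\g)$.

Let $X_\ft\subseteq X$ consist of the $\chi$ vanishing on all even root spaces. Let $\Lambda\subseteq\ft^*$ be the $\mathbb F_p$-span of the differentials of the characters of $T$, acting on $\ft^*$ by translations. Then $\kk[X_\ft]=S(\ft)^\Lambda$, and the quotient map $\pi:\ft^*\to X_\ft$ sends a weight to its $p$-character. Put
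\[
E_\alpha=\pi(H_\alpha).
\]
This is an irreducible hypersurface with preimage $H_\alpha+\Lambda$. By (F4), $E_\alpha=E_\beta$ only if $\alpha$ and $\beta$ are proportional. For even $\alpha$, the hypersurface $E_\alpha$ is given by $\chi(h_\alpha)=0$. We denote the complement of these even hypersurfaces by $X_\ft^{\rm reg}$.

Set $A=Z_p^G$, and let $q:X\to\Spec A$ be the quotient map. The following facts about the coadjoint quotient hold under (F1); see \cite[\S7]{Ja} and \cite[\S3]{Ri}.
\begin{enumerate}
\item[(Q1)] Restriction to $X_\ft$ identifies $A$ with $S(\ft)^{W\ltimes\Lambda}$. This is a polynomial algebra, and $Z_p$ is faithfully flat over it.
\item[(Q2)] The regular elements in each fiber of $q$ form a single dense orbit, and $q$ is smooth at every regular element.
\item[(Q3)] $W$ acts freely on $X_\ft^{\rm reg}$, and $q^{-1}q(X_\ft^{\rm reg})\cong G^{(1)}\times^{N^{(1)}}X_\ft^{\rm reg}$.
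\end{enumerate}
By (Q1) we have $A\subseteq I\subseteq S(\ft)$, so $I$ is a finitely generated $A$-module. Define
\[
\delta=\prod_{\alpha\in\Phi}\ \prod_{\gamma\in W\ltimes\Lambda}\gamma(h_\alpha)\in A .
\]
Its zero set in $X_\ft$ is the union of all the $E_\alpha$. Write $X_\ft^\circ$ for the complement of this union.

\begin{lemma}\label{prime}
An irreducible element $a\in A$ is prime in $Z_p$, and $\Frac(Z_p/aZ_p)^G=\Frac(A/aA)$.
\end{lemma}
\begin{proof}
As $G$ is connected, the irreducible factors of $a$ in $Z_p$ are semi-invariants. Their characters are trivial on the center and on the derived group of $G$, so the factors lie in $A$. This gives the first statement. Now restrict $q$ to the regular elements lying over the smooth locus of $\Spec A/aA$. By (Q2), we get a smooth surjection onto a smooth variety whose fibers are orbits. Such a map is a geometric quotient \cite[Proposition 6.6]{Bo}, and the second statement follows.
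\end{proof}

\subsection{Chambers and baby Verma modules}
The root hyperplanes divide the real span of the cocharacters of $T$ into \emph{chambers}. For $\gl_{m|n}$, the $W$-orbits of chambers correspond to the $01$-sequences of \cite{Pe}. A chamber $C$ determines a set of positive roots and a Borel subalgebra $\fb_C$. Let $\rho_C\in\Lambda$ be half the sum of the even positive roots minus half the sum of the odd ones. For $\nu\in\ft^*$ and $\chi=\pi(\nu)$, the \emph{baby Verma module} is
\[
V_C(\nu)=U_\chi(\g)\otimes_{U_\chi(\fb_C)}\kk_{\nu-\rho_C}.
\]

\section{Levi projections}\label{levi}

A cocharacter $y$ of $T$ defines a $\mathbb Z$-grading of $\g$. We write
\[
\g=\fu^-\oplus\fl\oplus\fu^+
\]
for the decomposition into negative, zero and positive degrees. Let $\Phi_\fl$ be the set of roots of the Levi subalgebra $\fl$, and let $L$ be the centralizer of $y$ in $G$. For an $\fl$-module $E$ with $p$-character $\chi\in X_\ft$, we let $\fu^+$ act by zero and put
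\[
\Ind E=U_\chi(\g)\otimes_{U_\chi(\fl+\fu^+)}E=u(\fu^-)\otimes E,
\]
where $u(\,\cdot\,)$ denotes the restricted enveloping superalgebra. This module is $\mathbb Z$-graded, with $E$ in degree zero.

The \emph{Levi projection} $\psi_y:U\to U(\fl)$ is the projection along $\fu^-U+U\fu^+$. It commutes with the adjoint actions of $\fl$ and $L$. Hence it sends $Z^G$ to $L$-invariant central elements of $U(\fl)$. If $y$ lies in a chamber $C$, then $\fl=\ft$. In this case we write $\psi_C$ for $\psi_y$ and define
\[
\hc:Z^G\to S(\ft),\qquad \hc(z)(\nu)=\psi_C(z)(\nu-\rho_C).
\]
An element $z\in Z^G$ acts on $V_C(\nu)$ by the scalar $\hc(z)(\nu)$, so $\hc$ is an algebra homomorphism. On $A$ it is the identification in (Q1).

\begin{lemma}\label{wall}
Let $C$ and $C'$ be chambers. Suppose that $\pi(\nu)\notin E_\beta$ for every root $\beta$ separating them. Then $V_C(\nu)\cong V_{C'}(\nu)$.
\end{lemma}
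\begin{proof}
A minimal gallery crosses only separating walls, so we may assume that $C$ and $C'$ are adjacent. Take $y$ in the relative interior of their common face. Then $\Phi_\fl$ is one of the sets in (F3), and we choose $\alpha$ there to be positive on $C$. Put $\lambda=\nu-\rho_C$. We have $V_C(\nu)=\Ind V$, where $V$ is the baby Verma module of $\fl$ generated by a vector $v$ of highest weight $\lambda$.

Let $x_\pm$ be root vectors for the two indivisible roots of $\fl$, with $x_+$ positive. The module $V$ has basis $x_-^iv$ for $0\le i<r$, where $r=p,\,2p,\,2$ in the three cases of (F3). Moreover $x_-^rv=0$ and $x_+x_-^iv=c_ix_-^{i-1}v$. Up to non-zero factors, the constants in the three cases are
\[
c_i=i(\lambda(\alpha^\vee)-i+1);\qquad
c_{2j}=j,\quad c_{2j+1}=\lambda(\alpha^\vee)-j;\qquad
c_1=\lambda(h_\alpha).
\]
Since $\lambda\notin H_\alpha+\Lambda$, we get $c_i\neq0$ for $0<i<r$. Therefore $x_-^{r-1}v$ generates $V$. Its weight is $\lambda+\alpha$, $\lambda+\alpha/2$ or $\lambda-\alpha$, respectively, and in each case this equals $\nu-\rho_{C'}$. By dimension, $V$ is the baby Verma module of this highest weight for the opposite Borel subalgebra of $\fl$. Now apply $\Ind$.
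\end{proof}

We call $\chi\in X_\ft$ \emph{admissible} for $\fl$ if $\chi\notin E_\beta$ for all $\beta\in\Phi\setminus\Phi_\fl$.

\begin{lemma}\label{simple}
If $\chi$ is admissible for $\fl$ and $E$ is a simple $U_\chi(\fl)$-module, then $\Ind E$ is simple.
\end{lemma}
\begin{proof}
Take a generic $y'$ and a small $\epsilon>0$. Let $C$ and $C'$ be the chambers containing $y+\epsilon y'$ and $-y+\epsilon y'$. The roots separating them are those outside $\Phi_\fl$. The module $E$ is a quotient of a baby Verma module of $\fl$, so $\Ind E$ is a quotient of some $V_C(\nu)$. By Lemma~\ref{wall} it is also a quotient of $V_{C'}(\nu)$. In particular, it is generated by a vector killed by $\fu^-$.

The algebra $u(\fu^-)$ is local and Frobenius, and its socle is its one-dimensional component $\kk b$ of lowest degree. So the space of $\fu^-$-invariants in $\Ind E$ is $b\otimes E$. This is a simple $\fl$-module, being a twist of $E$ by a character. Every non-zero submodule has a non-zero $\fu^-$-invariant, hence contains $b\otimes E$, and hence contains the generator.
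\end{proof}

Let $X_\fl\subseteq X$ consist of the $\chi$ vanishing on $\fu^\pm_{\bar0}$. Then $\kk[X_\fl]$ is the $p$-center of $U(\fl)$, and the restriction of $U$ to $X_\fl$ is
\[
U_\fl:=U\otimes_{Z_p}\kk[X_\fl]\cong u(\fu^-)\otimes U(\fl)\otimes u(\fu^+).
\]
The quotient $M=U_\fl/U_\fl\fu^+\cong u(\fu^-)\otimes U(\fl)$ is a free right $U(\fl)$-module. Left multiplication defines an $L$-equivariant homomorphism of $\kk[X_\fl]$-superalgebras
\[
\varphi_y:U_\fl\longrightarrow\End_{U(\fl)}(M).
\]
Let $\mu:G\times X_\fl\to X$ be the action map. Denote by $\Omega_\fl\subseteq X_\fl$ the $L$-stable open set of those $\chi$ such that $\varphi_y$ is an isomorphism at $\chi$ and $\mu$ is flat along $G\times\{\chi\}$.

\begin{proposition}\label{matrix}
Every $\chi\in X_\ft$ that is admissible for $\fl$ belongs to $\Omega_\fl$.
\end{proposition}
\begin{proof}
We have $\chi(h_\beta)\ne0$ for all even $\beta\notin\Phi_\fl$, so the orbit of $\chi$ is transversal to $X_\fl$. Hence $G^{(1)}\times X_\fl\to X$ is smooth along $G^{(1)}\times\{\chi\}$. The Frobenius map $G\to G^{(1)}$ is flat, which proves the assertion on $\mu$.

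The source and the target of $\varphi_y$ are free of the same rank over $\kk[X_\fl]$. It therefore suffices to show that $U_\chi(\g)$ acts faithfully on $u(\fu^-)\otimes U_\chi(\fl)$. Choose homogeneous bases $\{a_j\}$ of $u(\fu^+)$ and $\{b_k\}$ of $u(\fu^-)$. For $d\geq0$, consider the square matrix
\[
B_d=\big(\psi_y(a_jb_k)\big)_{\deg a_j=d,\ \deg b_k=-d}
\]
with entries in $U_\chi(\fl)$.

We claim that $B_d$ is invertible. Suppose that it kills a non-zero column $(v_k)$ with entries in a simple $U_\chi(\fl)$-module $E$. Then $\sum_kb_k\otimes v_k$ generates a non-zero graded submodule of $\Ind E$ whose degree zero component vanishes. This contradicts Lemma~\ref{simple}. Thus $B_d$ is invertible modulo the radical of $U_\chi(\fl)$, and the claim follows.

Now let $z=\sum b_i\,z_{ij}\,a_j$ be a non-zero element of $U_\chi(\g)$, where $z_{ij}\in U_\chi(\fl)$. Let $d$ be the least degree of an $a_j$ that occurs. If $\deg b_k=-d$, the terms with $\deg a_j>d$ kill $b_k\otimes1$, so
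\[
z\,(b_k\otimes1)=\sum_ib_i\otimes\sum_{\deg a_j=d}z_{ij}\,(B_d)_{jk}.
\]
By the claim, this is non-zero for some $k$.
\end{proof}

\section{Levi subalgebras of rank one}\label{rankone}

Let $\alpha$ be an even or isotropic root. Choose $y$ such that $\Phi_\fl$ consists of the roots proportional to $\alpha$. Let $C$ be the chamber which has $y$ in its closure and on which $\alpha$ is positive. On $U(\fl)$, the map $\psi_C$ is the Harish-Chandra projection for $\fl$, and $\psi_C=\psi_C\circ\psi_y$.

Write $\rho_C=\rho_\fl+\rho_\fu$, according to whether the positive roots lie in $\fl$ or in $\fu^+$. The weight $2\rho_\fu$ is the restriction to $\ft$ of the supertrace of $\fl$ on $\fu^+$. Since $h_\alpha\in[\fl,\fl]$, we obtain
\begin{equation}\label{rhou}
\rho_\fu\in H_\alpha.
\end{equation}

\begin{lemma}\label{rk1}
Let $f\in S(\ft)^W$. Consider the condition that there exists an $L$-invariant central element $\zeta\in U(\fl)$ with
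\begin{equation}\label{zeta}
\psi_C(\zeta)(\nu-\rho_C)=f(\nu)\qquad\text{for all }\nu\in\ft^*.
\end{equation}
If $\alpha$ is even, this condition always holds. If $\alpha$ is isotropic, it is equivalent to \eqref{period} for $\alpha$.
\end{lemma}
\begin{proof}
Let $\alpha$ be even. Then $\fl=\fl'\oplus\ker\alpha$, where $\fl'$ is $\mathfrak{sl}_2$ or $\osp_{1|2}$, and $\ker\alpha\subseteq\ft$ is central in $\fl$. By \eqref{rhou}, the Casimir element of $\fl'$ corresponds under \eqref{zeta} to a polynomial $c(\alpha^\vee)^2+c'$ with $c\neq0$. Together with $\ker\alpha$, this polynomial generates all invariants of the reflection $s_\alpha$ in $S(\ft)$. So $\zeta$ exists.

Let $\alpha$ be isotropic, so that $L=T$. Choose root vectors with $[x_+,x_-]=h_\alpha$, and note that $x_\pm^2=0$. A $T$-invariant element of $U(\fl)$ has the form $\zeta=a+x_-bx_+$ with $a,b\in S(\ft)$, and $\psi_C(\zeta)=a$. Putting $a^-(\lambda)=a(\lambda-\alpha)$, we compute
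\[
[x_+,\zeta]=(a^--a+h_\alpha b)\,x_+,\qquad [x_-,\zeta]=x_-\,(a-a^--h_\alpha b).
\]
Hence $a$ is the projection of a $T$-invariant central element if and only if $a-a^-$ vanishes on $H_\alpha$. Both $\alpha$ and $\rho_C=\rho_\fu-\alpha/2$ lie in $H_\alpha$. So for $a(\lambda)=f(\lambda+\rho_C)$, this is exactly \eqref{period}.
\end{proof}

\section{The generic center}\label{generic}

We now invert $\delta$. Since $\delta$ is central and $G$-invariant, this commutes with taking centers and $G$-invariants.

\begin{proposition}\label{gen}
The map $\hc$ does not depend on the chamber, and it induces an isomorphism
\[
Z^G[\delta^{-1}]\xrightarrow{\ \sim\ }S(\ft)^W[\delta^{-1}].
\]
Multiplication gives an isomorphism $Z_p\otimes_AZ^G[\delta^{-1}]\to Z[\delta^{-1}]$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{matrix} with $y$ in a chamber $C$. It shows that $U_\ft[\delta^{-1}]$ is a matrix superalgebra over $S(\ft)[\delta^{-1}]$. The fiber of $M$ at $\nu-\rho_C$ is $V_C(\nu)$. So the center $Z_\ft$ of $U_\ft[\delta^{-1}]$ is isomorphic to $S(\ft)[\delta^{-1}]$, by the map that sends $z$ to the function
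\[
\nu\longmapsto\text{the scalar by which $z$ acts on }V_C(\nu).
\]
By Lemma~\ref{wall}, this isomorphism does not depend on $C$. Twisting $V_C(\nu)$ by a representative of $w\in W$ gives $V_{wC}(w\nu)$. It follows that $N$ acts on $Z_\ft\cong S(\ft)[\delta^{-1}]$ through the linear action of $W$.

Regard $U$ and $Z$ as coherent sheaves on $X$. The center is the kernel of the $Z_p$-linear map $U\to\operatorname{Hom}(\g,U)$ given by supercommutators, so its formation commutes with flat base change. Along the flat map $\mu:G\times X_\ft^\circ\to X$, equivariance gives $\mu^*U\cong\kk[G]\otimes U_\ft[\delta^{-1}]$. Therefore $\mu^*Z\cong\kk[G]\otimes Z_\ft$, and the restriction of $Z$ to $X^\circ_\ft$ is $Z_\ft$.

As $\gev$ acts trivially on $Z$, the sheaf $Z$ is $G^{(1)}$-equivariant. By (Q3), restriction to $X_\ft^\circ$ is an equivalence from $G^{(1)}$-equivariant sheaves on $\{\delta\neq0\}$ to $N^{(1)}$-equivariant sheaves on $X^\circ_\ft$. Taking invariants gives the first isomorphism. The torus acts trivially on $Z_\ft$, and $W$ acts freely on $X_\ft^\circ$. Galois descent then gives $Z_\ft=\kk[X_\ft]\otimes_AZ_\ft^W$. Under the equivalence, this is the second isomorphism.
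\end{proof}

\section{Main theorem}\label{mainsec}

\begin{theorem}\label{main}
Let $\g$ be one of the Lie superalgebras listed in \S\ref{pre}.
\begin{enumerate}
\item The map $\hc$ is an isomorphism from $Z^G$ onto the algebra $I$ of periodic supersymmetric polynomials.
\item Multiplication gives an isomorphism $Z_p\otimes_{Z_p^G}Z^G\to Z$.
\end{enumerate}
\end{theorem}

We shall use repeatedly that $U$ is free over the polynomial algebra $Z_p$. A rational section of $U$ therefore lies in $U$ as soon as it has no pole along any prime divisor of $X$.

\begin{proof}[Proof of (1)]
By Proposition~\ref{gen}, $\hc$ is injective with image in $S(\ft)^W$. Let $z\in Z^G$, let $\alpha$ be isotropic, and choose $y$ and $C$ as in \S\ref{rankone}. We may compute $\hc(z)$ in this chamber. Then $\zeta=\psi_y(z)$ satisfies \eqref{zeta} for $f=\hc(z)$, and Lemma~\ref{rk1} gives \eqref{period}. Thus $\hc(Z^G)\subseteq I$.

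Conversely, let $f\in I$. By Proposition~\ref{gen}, there is $z_f\in Z^G[\delta^{-1}]$ with $\hc(z_f)=f$. We must show that $z_f$ has no poles. By Lemma~\ref{prime}, a prime divisor contained in $\{\delta=0\}$ has the form $D=\{a=0\}$ for an irreducible factor $a\in A$ of $\delta$. The intersection $D\cap X_\ft$ is a non-empty hypersurface in $X_\ft$ on which $\delta$ vanishes. So it contains some $E_\alpha$, and we may take $\alpha$ even or isotropic.

Choose $y,\fl,C$ for this $\alpha$ as in \S\ref{rankone}. The hypersurface $E_\alpha$ differs from each $E_\beta$ with $\beta\notin\Phi_\fl$, so it contains a point admissible for $\fl$. By Proposition~\ref{matrix}, the set $\Omega_\fl$ meets $D$ and contains $X_\ft^\circ$.

Let $\zeta\in U(\fl)$ be the element provided by Lemma~\ref{rk1}. Right multiplication by $\zeta$ is an $L$-invariant element of $\End_{U(\fl)}(M)$. Its preimage under $\varphi_y$ is an $L$-invariant section $z'$ of $U_\fl$ that is regular on $\Omega_\fl$.

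We compare $z'$ with $z_f$ at a point $\chi\in X_\ft^\circ$. For $\pi(\nu)=\chi$, the module $V_C(\nu)$ is obtained by tensoring $M$ with a baby Verma module of $\fl$. By \eqref{zeta}, $z'$ acts on it by $f(\nu)$, and so does $z_f$. By Proposition~\ref{matrix} for $\ft$, and since $\pi$ is \'etale, we have
\[
U_\chi(\g)\cong\prod_{\pi(\nu)=\chi}\End_\kk V_C(\nu).
\]
Hence $z'$ and $z_f$ agree at $\chi$. Both are $L$-invariant, and $L\cdot X_\ft^\circ$ is dense in $X_\fl$. So $z'$ extends the restriction of $z_f$ to a regular section on $\Omega_\fl$.

Since $z_f$ is $G$-invariant, $\mu^*z_f$ is now regular on $G\times\Omega_\fl$. The map $\mu$ is faithfully flat from $G\times\Omega_\fl$ onto the open set $G\cdot\Omega_\fl$, so $z_f$ is regular on this set. As the set meets $D$, there is no pole along $D$. Thus $z_f\in Z^G$.
\end{proof}

\begin{proof}[Proof of (2)]
Put $Z'=Z_p\otimes_AZ^G$. The $A$-module $Z^G\cong I$ is finitely generated and torsion-free. It is also reflexive. Indeed, by Lemma~\ref{prime}, a prime divisor of $X$ either dominates $\Spec A$ or has the form $\{a=0\}$ with $a\in A$ irreducible. Hence an element lying in every localization $(Z^G)_{(a)}$ has no poles on $X$, and belongs to $Z^G$.

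By flatness, $Z'$ is a reflexive $Z_p$-module. By Proposition~\ref{gen}, the map $Z'\to Z$ is injective and becomes bijective on inverting $\delta$. A reflexive module is the intersection of its localizations at height one primes. So it suffices to prove surjectivity after localizing at $aZ_p$, for each irreducible factor $a\in A$ of $\delta$.

Choose $z_1,\dots,z_r\in Z^G$ forming a basis of $(Z^G)_{(a)}$ over the discrete valuation ring $A_{(a)}$. Put $F=\Frac(Z_p/aZ_p)$. We claim that the images of the $z_i$ in $U\otimes_{Z_p}F$ are linearly independent over $F$.

Suppose not, and take a shortest linear relation with one coefficient equal to $1$. Each $z_i$ is $G$-invariant. Subtracting a translate of the relation by an element of $G$ gives a shorter relation, which must be trivial. So all the coefficients lie in $F^G$, which is $\Frac(A/aA)$ by Lemma~\ref{prime}. Clearing denominators, we find $a_i\in A$, not all divisible by $a$, such that $\sum a_iz_i\in aU$. Then $a^{-1}\sum a_iz_i$ belongs to $Z^G$. This contradicts the choice of the $z_i$, and proves the claim.

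Let $R$ be the localization of $Z_p$ at $aZ_p$. By the claim, the $z_i$ form part of an $R$-basis of $U\otimes_{Z_p}R$. Every $z\in Z$ is a combination of the $z_i$ over $\Frac Z_p$, so its coefficients lie in $R$. This is the required surjectivity.
\end{proof}

The following consequence refines the birational result of \cite{SZR}.

\begin{corollary}
The center $Z$ is a purely even domain of rank $p^{\dim\ft}$ over $Z_p$. Its normalization is isomorphic to the center of $U(\gev)$, and $Z$ is normal if and only if $\g$ has no isotropic roots.
\end{corollary}
\begin{proof}
By Theorem~\ref{main} and flatness, $Z$ is a subalgebra of $\widetilde Z=Z_p\otimes_AS(\ft)^W$. By Veldkamp's theorem \cite{MR, BGo}, $\widetilde Z$ is the center of $U(\gev)$, a normal domain that is free of rank $p^{\dim\ft}$ over $Z_p$. Let $\Delta$ be the product of the $h_\alpha$ over all isotropic roots. Then $\Delta S(\ft)^W\subseteq I$, so $Z$ and $\widetilde Z$ have the same field of fractions.

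By faithful flatness, $Z=\widetilde Z$ if and only if $I=S(\ft)^W$. This holds if there are no isotropic roots. If $\alpha$ is isotropic, no $w\in W$ satisfies $w\nu=\nu+\alpha$ on all of $H_\alpha$, as one sees at $\nu=0$. So $S(\ft)^W$ separates $\nu$ from $\nu+\alpha$ for generic $\nu\in H_\alpha$, and $I\neq S(\ft)^W$.
\end{proof}

\section{Blocks}\label{blocksec}

Let $\chi\in X$ be arbitrary. The \emph{blocks} of $U_\chi(\g)$ are its indecomposable direct factors as a superalgebra. Put
\[
\Xi_\chi=\{\nu\in\ft^*\mid q(\pi(\nu))=q(\chi)\},
\]
which is a single orbit of $W\ltimes\Lambda$. Define \emph{linkage} to be the equivalence relation on $\Xi_\chi$ generated by
\[
\nu\sim w\nu\quad(w\in W),\qquad\qquad\nu\sim\nu+\alpha\quad(\alpha\text{ isotropic},\ \nu\in H_\alpha).
\]

\begin{theorem}\label{blocks}
The blocks of $U_\chi(\g)$ are in bijection with the linkage classes in $\Xi_\chi$. A simple module belongs to the block of $\nu$ if and only if every $z\in Z^G$ acts on it by $\hc(z)(\nu)$.
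\end{theorem}
\begin{proof}
We first relate blocks to central characters, as is done for Lie algebras in \cite{BGo}. Let $R$ be the completion of $Z_p$ at $\chi$, and put $\widehat U=U\otimes_{Z_p}R$. An even central idempotent of $U_\chi(\g)$ lifts to an even idempotent $e\in\widehat U$. The direct summands $e\widehat U(1-e)$ and $(1-e)\widehat Ue$ vanish by Nakayama's lemma. So $e$ is central, and the lift is unique. The center of $\widehat U$ is $Z\otimes_{Z_p}R$, which is a product of local rings indexed by the maximal ideals of $Z$ over $\chi$. By Theorem~\ref{main}, the blocks thus correspond to the maximal ideals of $I$ over $q(\chi)$.

Since $S(\ft)$ is finite over $I$, each such ideal is the kernel of evaluation at some $\nu\in\Xi_\chi$. Linked weights give the same ideal by Definition~\ref{defI}.

It remains to separate weights that are not linked. The algebra $I$ is the kernel of the $A$-linear map
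\[
\theta:S(\ft)\to\bigoplus_{w\in W}S(\ft)\oplus\bigoplus_{\alpha\text{ isotropic}}\kk[H_\alpha]
\]
with components $f\mapsto f-wf$ and $f\mapsto (f(\,\cdot+\alpha)-f)|_{H_\alpha}$. Let $\widehat A$ be the completion of $A$ at $q(\chi)$. By flatness, $I\otimes_A\widehat A$ is the kernel of $\theta\otimes1$. The rings $S(\ft)\otimes_A\widehat A$ and $\kk[H_\alpha]\otimes_A\widehat A$ are products of local rings, indexed by $\Xi_\chi$ and by $\Xi_\chi\cap H_\alpha$. The idempotent of $S(\ft)\otimes_A\widehat A$ supported on one linkage class is therefore killed by $\theta\otimes1$. It is congruent, modulo the maximal ideal of $\widehat A$, to an element of $I$. This element equals $1$ on the class and $0$ on the rest of $\Xi_\chi$.
\end{proof}

\section{Generators in the general linear case}\label{glsec}

Let $\g=\gl_{m|n}$ with its standard Borel subalgebra. If $\nu-\rho=(\lambda_1,\dots,\lambda_{m+n})$, we use the coordinates
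\[
x_i=\lambda_i-i+1\quad(1\le i\le m),\qquad y_j=j-m-\lambda_{m+j}\quad(1\le j\le n).
\]
The group $W=S_m\times S_n$ permutes them. For an isotropic root $\alpha$, the hyperplane $H_\alpha$ is given by an equation $x_i=y_j$, and translation by $\pm\alpha$ adds $1$ to both $x_i$ and $y_j$. The algebra $A$ consists of the polynomials that are symmetric in the $x_i^p-x_i$ and in the $y_j^p-y_j$.

Nazarov's quantum Berezinian \cite{Na} is a series with central coefficients in the super Yangian $Y_{m|n}$. By \cite{Gow}, it equals
\[
D_1(u)\cdots D_m(u-m+1)\,D_{m+1}(u-m+1)^{-1}\cdots D_{m+n}(u-m+n)^{-1},
\]
where the $D_i(u)$ are the diagonal entries in the Gauss decomposition of $(t_{ij}(u))$; see \cite[\S3]{Pe} for this notation. Apply the evaluation map $t_{ij}(u)\mapsto\delta_{ij}+(-1)^{|i|}e_{ij}u^{-1}$. The coefficients of the resulting series are defined over $\mathbb Z$, so they reduce to elements of $Z^G$.

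On a vector of highest weight $\lambda$, the series $D_i(u)$ acts by $1+(-1)^{|i|}\lambda_iu^{-1}$. After multiplying by a series in $1+u^{-1}\mathbb Z[[u^{-1}]]$, we thus obtain $B(u)=1+\sum_{r\geq 1} B_ru^{-r}$ with $B_r\in Z^G$ and
\begin{equation}\label{berhc}
\hc(B(u))=\frac{\prod_{i=1}^m(1+x_iu^{-1})}{\prod_{j=1}^n(1+y_ju^{-1})}.
\end{equation}

\begin{theorem}\label{ber}
The center of $U(\gl_{m|n})$ is generated by $Z_p$ and the elements $B_r$. Two simple $U_\chi(\gl_{m|n})$-modules lie in the same block if and only if $B(u)$ acts on them by the same series.
\end{theorem}
\begin{proof}
Let $J_{m|n}$ be the algebra generated by the coefficients of \eqref{berhc}, and put $I'=A\cdot J_{m|n}\subseteq I$. By Theorems~\ref{main} and \ref{blocks}, it suffices to show that $I'=I$.

Let $P_{m|n}=\kk[x,y]^{S_m\times S_n}$ and $R_{m|n}=\prod_{i,j}(x_i-y_j)$. Hook Schur functions are integral polynomials in the coefficients of \eqref{berhc}. By the factorization theorem of Berele and Regev \cite{BR}, they include, up to sign, all the products $R_{m|n}\,s_\sigma(x)s_\tau(y)$ with Schur polynomials $s_\sigma,s_\tau$. Hence
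\begin{equation}\label{hook}
R_{m|n}P_{m|n}\subseteq J_{m|n}.
\end{equation}

For $0\le k\le\min(m,n)$, let $r_k$ be the substitution $x_{m+1-i}=y_{n+1-i}=t_i$ for $1\le i\le k$. Put $s_i=t_i^p-t_i$. If $f\in I$, then $r_k(f)$ is symmetric in the $t_i$ and periodic in each of them. So it lies in
\[
Q_k=P_{m-k|n-k}\otimes\kk[s_1,\dots,s_k]^{S_k}.
\]
The identity
\[
\prod_{i\le k}(1+s_iv)=r_k\Big(\prod_{i\le m}\big(1+(x_i^p-x_i)v\big)\Big)\prod_{i\le m-k}\big(1+(x_i^p-x_i)v\big)^{-1}
\]
shows that $Q_k=r_k(A)\,P_{m-k|n-k}$. Since $r_k(J_{m|n})=J_{m-k|n-k}$, it follows from \eqref{hook} that
\begin{equation}\label{step}
R_{m-k|n-k}\,Q_k\subseteq r_k(I').
\end{equation}

We prove by downward induction on $k$ that $r_k(I)=r_k(I')$. For $k=\min(m,n)$ this follows from \eqref{step}, because $R_{m-k|n-k}=1$. For smaller $k$, let $f\in I$. Subtracting an element of $I'$, we may assume that $r_{k+1}(f)=0$. Then $r_k(f)$ vanishes when $x_{m-k}=y_{n-k}$. By symmetry it lies in $R_{m-k|n-k}Q_k$, and \eqref{step} applies again. The case $k=0$ gives $I=I'$.
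\end{proof}

\section{Centers of finite $W$-superalgebras}\label{Wsec}

In this section the ground field is $\C$, and $\g$ is one of $\gl_{m|n}$, $\mathfrak{sl}_{m|n}$ with $m\neq n$, $\osp_{m|2n}$, $D(2,1;a)$, $F(4)$, $G(3)$. We identify $\g$ with $\g^*$ and regard it as an affine superspace. The \emph{body} of a function is its restriction to the underlying ordinary variety.

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\gev$, and let $\g=\bigoplus_j\g(j)$ be the grading defined by $h$. Put $\fm=\bigoplus_{j\le-2}\g(j)$ and $\fn=\bigoplus_{j\le-1}\g(j)$. Let $I_e$ be the left ideal of $U(\g)$ generated by the elements $a-(e,a)$ with $a\in\fm$. The finite $W$-superalgebra is
\[
\W_e=\big(U(\g)/I_e\big)^{\operatorname{ad}\fn}.
\]
We use its PBW theorem, the super version of \cite{GG}; see \cite{Zh2, SX}. It says that, for the Kazhdan filtration and the Slodowy slice $\cS=e+\g^f$,
\[
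\gr\W_e=\C[e+\fm^\perp]^{\fn}\cong\C[\cS],
\]
where the isomorphism is given by restriction. The Poisson bracket is computed on arbitrary lifts to $\C[\g]$.

We need two more known results. First, the Poisson center of the ordinary slice $\cS_{\bar0}=\cS\cap\gev$ consists of the restrictions of $\C[\gev]^{\gev}$; see the footnote to \cite[Question 5.1]{Pr}. Second, restriction embeds $\C[\g]^\g$ in $\C[\ft]^W$, and the image contains $\Delta\,\C[\ft]^W$, where $\Delta$ is the product of all isotropic roots \cite{Se, Gor}.

\begin{lemma}\label{body}
A Poisson central element of $\C[\cS]$ with zero body is zero.
\end{lemma}
\begin{proof}
Let $\theta_1,\dots,\theta_r$ be odd coordinates on $\cS$, and let $s\in\cS_{\bar0}$ be generic. As $G\cdot\cS_{\bar0}$ is dense in $\gev$, the form $\omega(a,b)=(s,[a,b])$ on $\g_{\bar1}$ is non-degenerate. On $\fn_{\bar1}$ it agrees with $(e,[a,b])$, whose radical there is $\fm_{\bar1}$. So $\omega$ is non-degenerate on $\fn_{\bar1}^{\perp_\omega}/\fm_{\bar1}$, a space of dimension $r$.

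By $\fn$-invariance, the differentials at $s$ of lifts of the $\theta_i$ lie in $\fn_{\bar1}^{\perp_\omega}$. They are independent modulo $\fm_{\bar1}$. Thus the body of the matrix $(\{\theta_i,\theta_j\})$ is generically invertible.

Let $F\neq0$ be Poisson central, and let $F_d$ be its component of lowest degree $d$ in the $\theta_i$. If $d>0$, the degree $d-1$ part of the equations $\{\theta_i,F\}=0$ gives $\partial F_d/\partial\theta_j=0$ for all $j$. This is impossible, so $d=0$.
\end{proof}

\begin{theorem}\label{Wcenter}
For every even nilpotent element $e$, the natural map from the center of $U(\g)$ to the center of $\W_e$ is an isomorphism.
\end{theorem}
\begin{proof}
We first show that restriction identifies $\C[\g]^\g$ with the Poisson center of $\C[\cS]$. It is injective, because an invariant is determined by its body and $G\cdot\cS_{\bar0}$ is dense in $\gev$.

Let $F$ be Poisson central. It is even by Lemma~\ref{body}, and its body is Poisson central on $\cS_{\bar0}$. Hence the body is the restriction of some $P_0\in\C[\gev]^{\gev}$. Choose $P_1,P_2\in\C[\g]^\g$ whose restrictions to $\ft$ are $\Delta P_0$ and $\Delta$. By Lemma~\ref{body}, $P_1=P_2F$ on $\cS$.

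Let $\mathbf G$ be a connected algebraic supergroup with Lie superalgebra $\g$. The action map $\mathbf G\times\cS\to\g$ is smooth. This holds at $(1,e)$ because $\g=[\g,e]\oplus\g^f$, and then everywhere by equivariance and the contracting $\C^\times$-action on $\cS$. The pullback of $P_2$ divides that of $P_1$. By faithful flatness, $P=P_1/P_2$ is regular on the open image of this map.

The image contains all regular elements of $\gev$, so its complement has codimension at least two. Since $\C[\g]$ is free over $\C[\gev]$, the function $P$ is regular everywhere. Thus $P\in\C[\g]^\g$ and $P|_\cS=F$.

Symmetrization is a bijection from $\C[\g]^\g$ to the center of $U(\g)$. For homogeneous $P$, the image of the symmetrized element in $\W_e$ has Kazhdan symbol $P|_\cS$. This proves injectivity. The symbol of any central element of $\W_e$ is Poisson central, so surjectivity follows by induction on the Kazhdan degree.
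\end{proof}

\end{document}
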